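\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Gibbsian and non-Gibbsian stationary measures]
{Coexistence of Gibbsian and non-Gibbsian stationary measures for probabilistic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider translation-invariant probabilistic cellular automata with finite alphabet, finite range and strictly positive transition probabilities. We show that, in high dimension, such an automaton can have a stationary Gibbs measure with finite-range interaction together with a stationary measure that is not Gibbs. Its law therefore need not converge to the set of Gibbs measures, which answers a question of Marcovici and Taati in the negative. The proof uses the slow modes of a finite-state spin system to carry a weak bias from infinity to the origin.
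\end{abstract}

\section{Introduction}

Local Markov dynamics are the usual way to attach a time evolution to a Gibbs measure, and it is an old problem to decide whether such an evolution can sustain anything other than equilibrium. The main tool has been relative entropy. Holley \cite{Ho} used it to show that translation-invariant stationary measures of the stochastic Ising model are Gibbs. Reversibility later turned out to be unnecessary. If a dynamics with positive rates has one translation-invariant stationary Gibbs measure, then all its translation-invariant stationary measures are Gibbs for the same interaction. This is due to K\"unsch \cite{Ku} in continuous time, and to Dai Pra, Louis and Roelly \cite{DLR} for probabilistic cellular automata (PCA).

Much less is known about measures that are not translation invariant, because entropy can then flow in from infinity. For reversible particle systems in dimensions one and two, Holley and Stroock \cite{HS} proved that every stationary measure is Gibbs, and Jahnel and K\"oppl \cite{JKo} proved the same for every limit point. Recently Marcovici and Taati \cite{MT} proved exponential ergodicity in all dimensions when the stationary Gibbs measure is a product measure. They state the general case as an open problem \cite[Question 1]{MT}: if a positive-rate PCA or particle system has a stationary Gibbs measure, must its law converge, from every initial condition, to the set of Gibbs measures with the same specification?

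In this note we show that the answer is no (Theorem \ref{main}). The counterexample is a PCA in the setting of \cite{MT}: the alphabet is finite, and the rule is the same at all sites and times, has finite range, and gives positive probability to every symbol. The Gibbs interaction is also translation invariant and of finite range. Even the weaker assertion that all stationary measures are Gibbs fails.

The example is built from independent three-dimensional spin systems, called cells, which move with various velocities and exchange bits. A long spin wave lets a cell remember a weak bias for a long time (Proposition \ref{cell}). A time-dependent rule hands each bit to a cell that is heading for the origin, and taking majorities where the cells meet amplifies the bias (Proposition \ref{amp}). We arrange such amplifiers in a tree, so that each works close to equilibrium and has independent inputs (Proposition \ref{tree}). Finally, the time-dependent rule is stored in the phases of an array of Potts models, which makes the automaton homogeneous.

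Several ingredients have precedents. Long-range order comes from the infrared bound of Fr\"ohlich, Simon and Spencer \cite{FSS}, applied with a single-site functional that is not a measure, as in Salmhofer and Seiler \cite{SS}. That polynomial weights allow continuous spins to be replaced by discrete ones is familiar from loop models \cite{DMNS}. Discretized rotators were used in \cite{JKu} to construct a non-ergodic particle system. Our integration by parts is that of Mermin \cite{Me}, and our sampler is of Edwards--Sokal type \cite{ES}. Concentrating the bias of many bits in a few is the idea of \cite{SV}. The gap between $\ell^1$ and $\ell^2$ on which it relies also separates uniqueness from reconstruction on trees \cite{EKPS}.

\subsection{Framework and main results}
Let $\Sigma$ be a finite set. A \emph{PCA} on $\Sigma^{\Z^d}$ is a Markov kernel $\Phi$ that updates all sites simultaneously and independently. The law of the new symbol at $x$ is a fixed function of the old symbols in $x+\mathcal N$, where $\mathcal N$ is finite. The PCA has \emph{positive rates} if these laws all have full support.

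A \emph{weight} is a function $W:\Sigma^B\to(0,\infty)$, with $B\subset\Z^d$ finite. The set $\cG(W)$ of Gibbs measures consists of the laws whose conditional distribution in each finite set, given the spins outside, is proportional to the product of the factors $W(\sigma_{x+B})$ that meet this set. We write $\gamma_x(\cdot\,|\sigma)$ for the conditional distribution at the single site $x$.

\begin{thm}\label{main}
For every $d\ge 9607$ there are a finite alphabet $\Sigma$, a weight $W$ and a PCA $\Phi$ on $\Sigma^{\Z^d}$ with positive rates such that the following hold.\\
(a) $\Phi$ has a translation-invariant stationary measure $\pi_*\in\cG(W)$.\\
(b) $\Phi$ has a stationary measure $\mu\notin\cG(W)$. Moreover, the stationary measure $(\mu+\pi_*)/2$ is not Gibbs for any absolutely summable interaction, translation invariant or not.\\
(c) For some deterministic initial configuration, the law at time $t$ has a weak limit point outside $\cG(W)$ as $t\to\infty$.
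\end{thm}

\begin{remark}
We have not tried to make $d$ small. The construction moves whole layers of the lattice in one step, so it does not decide the corresponding question for reversible dynamics or in continuous time.
\end{remark}

To describe the construction we need a sampler $Q$ for a weight $W$. Choose a matrix $r$ on $\Sigma$ with positive entries, so close to the identity that $\widetilde W=(r^{-1})^{\otimes B}W$ is positive. Then
\[
W(\sigma_{x+B})=\sum_{\xi\in\Sigma^B}\widetilde W(\xi)\prod_{y\in B}r(\sigma_{x+y},\xi_y).
\]
Given $\sigma$, draw independent variables $\xi^x$, $x\in\Z^d$, with probabilities proportional to the terms of this sum. Suppose that $\sigma$ has a law $\pi\in\cG(W)$. By Bayes' formula, given $(\xi^x)$ the spins are independent, and $\sigma_y$ has law proportional to $\prod_{x\in y-B}r(\cdot,\xi^x_{y-x})$. The kernel $Q$ draws $(\xi^x)$ and then redraws all spins independently from these laws, which have full support. It preserves every $\pi\in\cG(W)$. On $L^2(\pi)$ it is a conditional expectation followed by its adjoint, so it is self-adjoint and $0\le Q\le1$.

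A \emph{bit} is a $\{-1,1\}$-valued random variable. It is \emph{fair} if its mean is zero. From now on $B=\{0,-e_1,-e_2,-e_3\}\subset\Z^3$, and distances on $\Z^3$ are taken in $\ell^\infty$.

\begin{defn}\label{defcell}
A \emph{medium} is a translation-invariant Gibbs measure $\pi$ for a weight on $B$, together with a function $D_0$ of the spins within distance $1$ of the origin. We require that $|D_0|\le1$ and that $D_0$ has mean zero under $\gamma_0(\cdot\,|\sigma)$ for every $\sigma$. Its translates are denoted by $D_x$.

A \emph{cell} is a spin configuration $\sigma$ on $\Z^3$. In one step it receives input bits $a(x)$, produces output bits $o(x)$, and changes as follows.\\
(i) Sites are marked independently with probability $1/2$. A marked site is \emph{active} if no other site within distance $1$ is marked.\\
(ii) The outputs are drawn independently. The mean of $o(x)$ is $D_x(\sigma)$ if $x$ is active, and $0$ otherwise.\\
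(iii) Each active spin is redrawn independently, from the law with density $1+a(x)D_x$ with respect to $\gamma_x(\cdot\,|\sigma)$.\\
(iv) The sampler $Q$ is applied.
\end{defn}

Suppose that the cell has law $\pi$ and that the inputs are independent fair bits. Condition on the active set and on the spins outside it. At an active site, $o(x)$ depends only on the old spin and is fair, while the new spin depends only on $a(x)$ and has law $\gamma_x$. Hence the new state has law $\pi$, and the outputs are independent fair bits, independent of the new state. By induction, the outputs of all steps are independent fair bits. In this situation let
\[
\rho_\tau(x)=\E[a_0(0)\,o_\tau(x)],\qquad \widehat\rho_\tau(k)=\sum_x\rho_\tau(x)e^{ik\cdot x},
\]
where the subscripts number the steps. Clearly $\rho_\tau=0$ for $\tau\le0$.

\begin{ppn}\label{cell}
There are a medium and $c_0\in(0,1)$ such that, for every $\tau\ge1$, the function $\rho_\tau$ is even and supported in $\{|x|_\infty\le2\tau\}$, and
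\[
\widehat\rho_\tau(k)\ge c_0|k|^2\qquad\text{whenever }\ \tau|k|^2\le c_0 .
\]
\end{ppn}

Fix this medium. Put $m=3200$ and fix an integer $s\ge5\cdot10^{m/2}c_0^{-2}$. Write $\Z^{3m}=E_0\oplus E_1\oplus E_2$, where $E_i\cong\Z^m$ and indices are taken modulo $3$. The set of \emph{velocities} is $\cV=\cV_0\cup\cV_1\cup\cV_2$, where $\cV_i=\{1,\dots,s\}^m\subset E_i$.

\begin{defn}\label{defnet}
A \emph{network} has a cell for each $(z,\ell,v)\in\Z^{3m}\times\Z\times\cV$, and a bit $b_t(x,z,\ell)$ at time $t$ for each $(x,z,\ell)\in\Z^3\times\Z^{3m}\times\Z$. We call $\ell$ the \emph{level}. Each bit carries an \emph{instruction} $(v,\theta)\in\cV\times[-1,1]$. The step from time $t$ to time $t+1$ is as follows, with all draws conditionally independent.\\
(i) If $b_t(x,z,\ell)$ has instruction $(v,\theta)$, the cell $(z,\ell-1,v)$ receives at $x$ an input with mean $\theta b_t(x,z,\ell)$. The cells $(z,\ell-1,v')$ with $v'\ne v$ receive fair inputs at $x$.\\
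(ii) Every cell makes one step. The bit $b_{t+1}(x,z,\ell)$ is drawn with mean $\frac12\operatorname{sgn}\sum_v o^v$, where $o^v$ is the output at $x$ of the cell $(z,\ell,v)$ and $\operatorname{sgn}0=0$.\\
(iii) The cell $(z,\ell,v)$ moves to $(z+v,\ell,v)$.

A bit is \emph{used} if its instruction has $\theta\ne0$. A \emph{program} is a deterministic choice of instructions, with $|\theta|\le1/2$, that uses finitely many bits.
\end{defn}

Cells always start independently with law $\pi$. Information passes only downwards through the levels, so we may prescribe the bits of one level, independently of the cells below it, and run those lower levels. Until they receive a used bit the cells remain in equilibrium, so the starting time does not matter provided it is no later than the time of the first used bit.

\begin{ppn}\label{amp}
Let $i\in\{0,1,2\}$, let $J$ be sufficiently large, and put $R=(10s)^J$. There are a program, a point $x_*\in\Z^3$, a time $t_*<-R$ and a set $\Lambda\subset E_i$ with $|\Lambda|\ge R^{m-62}$ such that the following hold.\\
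(i) All used bits have $1\le\ell\le J$, $z\in E_i$ and velocity in $\cV_i$. Those of level $J$ are among the bits $b_{t_*}(x_*,z,J)$, $z\in\Lambda$, and the others have times in $(t_*,0)$.\\
(ii) If the bits of level $J$ are independent and fair, then $b_0(0,0,0)$ is fair and
\[
\big|\E[b_0(0,0,0)\,b_{t_*}(x_*,z,J)]\big|\ge R^{-m/2-32}\qquad\text{for all }z\in\Lambda.
\]
\end{ppn}

\begin{ppn}\label{tree}
There is $c_*>0$ with the following property. For arbitrarily large $T$ there is a program, using only bits with times in $[-T,0)$, such that the network started at time $-T$ with all bits equal to $1$ satisfies $\E\, b_0(0,0,0)\ge c_*$.
\end{ppn}

\section{Proof}

\noindent\emph{Proof of Theorem \ref{main}, assuming Proposition \ref{tree}.}

\emph{Storing an instruction.} Consider the ferromagnetic Potts model on $\Z^{d'}$, $d'=d-9605\ge2$, with set of colours $\cV\times\{-1,1\}$. At low temperature it has, for each colour, a translation-invariant extremal Gibbs measure in which a spin has that colour with probability at least $3/4$, and which is symmetric in the other colours (see \cite{Gr}). We call these measures the phases.

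For a bit $b$ with instruction $(v,\theta)$, the inputs $(a^{v'})_{v'\in\cV}$ drawn in Definition \ref{defnet}(i) have density $1+\theta ba^v$ with respect to independent fair bits. If the instruction is instead a spin taken from the phase $(v,\pm1)$, the averaged density is $1\pm\vartheta ba^v$, with a constant $\vartheta\ge1/2$. So for $|\theta|\le1/2$ there is a mixture $\nu_{v,\theta}$ of the phases $(v,1)$ and $(v,-1)$ such that a spin taken from $\nu_{v,\theta}$ has exactly the effect of the instruction $(v,\theta)$.

\emph{The automaton.} Write the sites of $\Z^d$ as
\[
(x,z,\ell,u,y)\in\Z^3\times\Z^{3m}\times\Z\times\Z\times\Z^{d'}.
\]
There is a network for each $(u,y)$, and a Potts configuration in the variable $y$ for each $(x,z,\ell,u)$. Thus a site holds $|\cV|$ cell spins, one bit and one Potts spin. In one step, each network makes a step in which the instruction of each bit is the Potts spin at the same site, and then moves from $(u,y)$ to $(u+1,y)$. Each Potts configuration is updated by its own sampler $Q$.

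This step is local and translation invariant. Its final draws are those of the new bits and, in the second half of $Q$, those of the new cell spins and Potts spins. Given all earlier draws, the final draws are independent and have full support.

Each earlier draw is made from one of finitely many laws on a finite set, selected by local information. It can therefore be written as a function of that information and of an independent finite-valued variable with a fixed law. Collect these variables at each site into a \emph{seed}, and discard values of probability zero. Make the seed part of the state, and redraw it independently at every step. The result is a PCA $\Phi$ with positive rates. When the initial seeds are independent with their given law, as they always will be, it reproduces the dynamics above.

Let $W$ be the product of the weights of the cells, the Potts weight and the law of the seed. It does not involve the bits. Hence under every measure in $\cG(W)$ the bit $b(0)$ at the origin is fair, even conditionally on all other variables.

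\emph{Proof of (a).} Fix distinct $v_0,v_1\in\cV$. Under $\pi_*$, let all cells have law $\pi$, all bits be fair and all Potts configurations be in the phase $(v_1,1)$, independently of each other and of the seeds. Then $\pi_*\in\cG(W)$ is translation invariant. Given the Potts spins, the inputs of the cells are independent fair bits. By the observation after Definition \ref{defcell}, after the step the cells and bits again have their product law. This law does not depend on the Potts spins, whose own law is preserved by $Q$. So $\pi_*$ is stationary.

\emph{Proof of (b).} Take $T$ and a program from Proposition \ref{tree}, and give the unused bits the instruction $(v_0,0)$. Start the Potts configurations independently, the one at $(x,z,\ell,u)$ with law $\nu_{v,\theta}$, where $(v,\theta)$ is the instruction of $b_u(x,z,\ell)$. They remain independent, with these laws. Run $\Phi$, but after every step overwrite the networks at $u=-T$ by independent ones with cells of law $\pi$ and all bits equal to $1$.

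At any time later than $T$, the network at $(u,y)=(0,0)$ was inserted $T$ steps earlier. It has read at most one spin from each Potts configuration, so the instructions it has read are independent. Its law is therefore that of the programmed network at time $0$, and $\E\,b(0)\ge c_*$.

Let $\mu_T$ be a limit point of the time averages of the laws of this process. Then $\mu_T(b(0))\ge c_*$, and $\mu_T(\Phi f)=\mu_T(f)$ for every local $f$ that does not depend on the hyperplane $u=-T$. Any limit point $\mu$ of $\mu_T$ as $T\to\infty$ is thus stationary and has $\mu(b(0))\ge c_*$. In particular $\mu\notin\cG(W)$.

The Potts configuration through the origin has law $\nu_{v_0,0}$ under $\mu$, and is in the phase $(v_1,1)$ under $\pi_*$. Hence some tail event has probability $0$ under $\mu$ and probability $1$ under $\pi_*$. Suppose that $(\mu+\pi_*)/2$ is Gibbs for an absolutely summable interaction. Conditioning on a tail event preserves this property \cite[Theorem 7.7]{Ge}, so $\mu$ and $\pi_*$ are Gibbs for the same interaction. The conditional mean of $b(0)$ prescribed by this interaction is continuous and vanishes $\pi_*$-almost surely. Since $\pi_*$ has full support, it vanishes identically. This contradicts $\mu(b(0))>0$.

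\emph{Proof of (c).} The function $\Phi^tb(0)$ is bounded by $1$ and has $\mu$-mean at least $c_*$ for every $t$. By Fatou's lemma, its upper limit is at least $c_*$ at some configuration. Starting from this configuration, the law has a limit point under which $b(0)$ is not fair. \qed

\bigskip
\noindent\emph{Proof of Proposition \ref{cell}.}

\emph{Step 1: the spin system.} Put $\varepsilon(k)=\sum_{i=1}^3|1-e^{ik_i}|^2$, and let $dk$ be normalized Lebesgue measure on $[-\pi,\pi]^3$. Fix $\beta$ so large that $2\beta^{-1}\int\varepsilon(k)^{-1}dk\le1/4$, and let $K\ge36\beta$ be a large even integer. For an entire function $F$ of $S\in\R^2$, let $\cL(F)$ be the average over the unit circle of its Taylor polynomial of degree $K$ at the origin. The functional $\cL$ is real and rotation invariant. Thus
\[
V(G)=\cL\big(e^{\sqrt\beta\,G\cdot S-3\beta|S|^2}\big),\qquad G\in\R^2,
\]
is a rotation-invariant polynomial of degree at most $K$.

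Let $\nu$ be the product of two copies of the Gauss--Hermite quadrature rule with $K+2$ nodes. It is a finitely supported probability measure on $[-2\sqrt{K+2},2\sqrt{K+2}]^2$. It agrees with the standard Gaussian measure on polynomials of degree at most $2K+3$ (see \cite{Sz}). Put a variable $g_e\in\operatorname{supp}\nu$ on each edge of $\Z^3$, and let $G_x=\sum_{e\ni x}g_e$. The spin at $x$ is $\sigma_x=(g_{x,1},g_{x,2},g_{x,3})$, where $g_{x,i}$ is the variable on $\{x,x+e_i\}$. The weight is $V(G_0)\prod_i\nu(g_{0,i})$, which is a function of $\sigma_B$.

This weight is positive if $K$ is large. Indeed, fix $|S|=1$ and consider $\zeta\mapsto e^{\zeta\sqrt\beta G\cdot S-3\beta\zeta^2}$. Its value at $\zeta=1$ is at least $e^{-\sqrt\beta|G|-3\beta}$. By Cauchy's estimate on $|\zeta|=2$, truncation at degree $K$ changes this value by at most $2^{-K}e^{2\sqrt\beta|G|+12\beta}$. Since $|G_0|=O(\sqrt K)$, we get $V(G_0)>0$. Fix such a $K$. Below, $C$ denotes constants that depend only on $\beta$ and $K$.

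\emph{Step 2: long-range order.} Let $\pi_\T$ be the Gibbs measure on a cubic torus $\T$ of large even side. Apply $\cL$ in each of the variables $S_x$, $x\in\T$, and write
\[
\cZ=\cL^{\otimes\T}\Big(e^{\beta\sum_{\{x,y\}}S_x\cdot S_y}\Big),\qquad
[F]=\cZ^{-1}\cL^{\otimes\T}\Big(Fe^{\beta\sum_{\{x,y\}}S_x\cdot S_y}\Big),
\]
where the sums run over edges. Put $\Gamma(x)=[S_0\cdot S_x]$.

With $\zeta_x=S_x^1+iS_x^2$ we have $\cL(\zeta^j\bar\zeta^{j'})=1\{j=j'\le K/2\}$. Expanding the exponential gives
\[
\cZ=\sum_n\prod_{(x,y)}\frac{(\beta/2)^{n_{xy}}}{n_{xy}!}.
\]
The sum is over nonnegative integer functions $n$ on directed edges whose inflow and outflow at each $x$ have a common value $n_x\le K/2$. Hence $1\le\cZ\le e^{3\beta|\T|}$. Use the terms of this sum to define a probability law for $n$. Comparison with the sum for $2\beta$ gives $\E\,2^{\sum_xn_x}\le e^{6\beta|\T|}$, so $\E n_0\le9\beta$ by Jensen's inequality. Therefore
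\begin{equation}\label{sumrule}
\Gamma(0)=\mathbb P(n_0<K/2)\ge1-18\beta/K\ge1/2 .
\end{equation}

We repeat the proof of the infrared bound, to show that positivity of $\cL$ is not needed. For $h:\T\to\R^2$ let
\[
\cZ(h)=\cL^{\otimes\T}\Big(\prod_xe^{3\beta|S_x|^2}\prod_{\{x,y\}}e^{-\frac\beta2|S_x+h_x-S_y-h_y|^2}\Big).
\]
This is a polynomial in $\nabla h$ times $e^{-\beta\|\nabla h\|^2/2}$, and $\cZ(0)=\cZ>0$. So it attains a positive maximum.

Cut $\T$ into two halves by a pair of planes that bisect edges. On each cut edge use $e^{-\beta|w|^2/2}=\E e^{i\sqrt\beta X\cdot w}$, with $X$ standard Gaussian. As $\cL$ is real, $\cZ(h)$ becomes the inner product, in $L^2$ of these Gaussian variables, of two functions, one for each half. By the Cauchy--Schwarz inequality,
\[
\cZ(h)^2\le\cZ(h^+)\cZ(h^-),\qquad \cZ(h^\pm)\ge0,
\]
where $h^\pm$ are the symmetric extensions of the two halves of $h$. Choose a maximizer with the fewest edges on which $\nabla h\ne0$. If there is such an edge, cut through it. Then $h^+$ and $h^-$ are both maximizers, and one of them has fewer such edges, which is impossible. Thus $\cZ(h)\le\cZ(0)$ for all $h$.

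Expansion to second order gives $\beta[(\sum_e\nabla_eS\cdot\nabla_eh)^2]\le\|\nabla h\|^2$. Taking real plane waves for $h$, we obtain $\widehat\Gamma(k)\le2/(\beta\varepsilon(k))$ for $k\ne0$. With \eqref{sumrule} and the choice of $\beta$, this yields $\liminf\widehat\Gamma(0)/|\T|\ge1/4$ as the torus grows.

The product $\prod_xV(G_x)$ has degree at most $2K$ in each $g_e$. So the normalization and the second moments of $\pi_\T$ are unchanged when $\nu$ is replaced by the Gaussian measure. Under the latter,
\[
\E\Big[e^{\sum_eh_e\cdot g_e}\prod_xV(G_x)\Big]
=\cZ\,e^{\|h\|^2/2}\Big[e^{\sqrt\beta\sum_{e=\{x,y\}}h_e\cdot(S_x+S_y)}\Big].
\]
Differentiating twice shows that $x\mapsto\pi_\T(g_{0,1}\cdot g_{x,1})$ has Fourier transform $2+\beta|1+e^{ik_1}|^2\widehat\Gamma(k)$.

Let $\pi$ be a weak limit point of $\pi_\T$ as the torus grows. It is a translation-invariant Gibbs measure. The spectral measure of the field $(g_{x,1})$ under $\pi$ has an atom at $0$ of mass at least $\beta$, and elsewhere it is bounded by $(2+8/\varepsilon(k))\,dk$. Let $\bar g$ be the limit of the averages of $g_{x,1}$ over growing cubes. It is bounded and tail measurable, and by the ergodic theorem
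\begin{equation}\label{order}
\pi(\bar g\cdot g_{x,1})=\pi(|\bar g|^2)\ge\beta .
\end{equation}

\emph{Step 3: the function $D$.} Let $g^\perp$ denote the rotation of $g$ by a right angle, and put $\partial_e=g_e^\perp\cdot\nabla_{g_e}$. For $e=\{x,y\}$ define
\[
j_{e,x}=\frac{g_e^\perp\cdot\nabla V(G_x)}{V(G_x)},\qquad
d_e=j_{e,x}+j_{e,y}=\frac{\partial_e\big(V(G_x)V(G_y)\big)}{V(G_x)V(G_y)} .
\]
The operator $\partial_e$ does not raise degrees, and $\partial_e$ of any polynomial has Gaussian mean zero. Exactness of the quadrature therefore gives, for every affine function $F$ of $g_e$ and all values of the other edge variables,
\begin{equation}\label{ibp}
\pi\big(d_eF\mid(g_f)_{f\ne e}\big)=-\pi\big(\partial_eF\mid(g_f)_{f\ne e}\big).
\end{equation}
Let $D_x=\alpha\sum_{i=1}^3d_{\{x,x+e_i\}}$, with $\alpha>0$ so small that $|D_x|\le1$. By \eqref{ibp} with $F=1$, the pair $(\pi,D_0)$ is a medium. In particular, $D_x$ is orthogonal to every function that does not depend on $\sigma_x$.

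Rotation invariance of $V$ gives $\sum_{e\ni x}j_{e,x}=0$. Hence the sum of $D_x$ over a large cube centred at $0$ depends only on spins near the boundary of the cube, and is orthogonal to $D_0$. So the even, finitely supported function $x\mapsto\pi(D_0D_x)$ has sum zero, and its Fourier transform is $O(|k|^2)$.

Put $M_x=\bar g^\perp\cdot g_{x,1}$. By \eqref{order} and \eqref{ibp},
\[
\pi(D_xM_y)=-\alpha\,\pi(|\bar g|^2)\,1\{x=y\}.
\]
Fix $0<|k|\le1$. Let $\phi$ be a summable complex function on $\Z^3$ with $\|\phi\|_2=1$, whose Fourier transform is supported within distance $|k|/2$ of $k$. For $D=\sum_x\phi(x)D_x$ and $M=\sum_x\phi(x)M_x$ we have shown that, in $L^2(\pi)$,
\begin{equation}\label{DM}
\|D\|\le C|k|,\qquad \|M\|\le C/|k|,\qquad |\langle D,M\rangle|\ge\alpha\beta .
\end{equation}

\emph{Step 4: the response.} Let $P$ be the kernel of Definition \ref{defcell}(i) and (iii) with fair inputs. It is an average, over active sets, of conditional expectations given the inactive spins. So it is self-adjoint and $0\le P\le1$. Let $p=2^{-27}$ be the probability that a given site is active.

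Given $a_0(0)=\pm1$, the state just before the first application of $Q$ has density $1\pm pD_0$ with respect to $\pi$. Therefore
\[
\rho_\tau(x)=p^2\langle D_x,(QP)^{\tau-1}QD_0\rangle
=p^2\langle Q^{1/2}D_x,A^{\tau-1}Q^{1/2}D_0\rangle,
\]
where $A=Q^{1/2}PQ^{1/2}$. This is even in $x$. Each of $P$ and $Q$ increases the range of a local function by at most $1$, so $\rho_\tau(x)=0$ for $|x|_\infty>2\tau$.

Given the auxiliary variables of $Q$, the spins are independent. Then $\bar g$ is almost surely constant by Kolmogorov's zero--one law, and the conditional variance of $M$ is at most $C$. The same holds given the active set and the inactive spins. Thus
\[
\langle M,(1-Q)M\rangle\le C,\qquad\langle M,(1-P)M\rangle\le C.
\]
For $w\in[0,1]$ and integers $n\ge0$ we have $(1-w^{n/2})^2\le n(1-w)$. It follows that $\|M-Q^{1/2}M\|\le C$, that
\[
\langle M,(1-A)M\rangle=\langle M,(1-Q)M\rangle+\|(1-P)^{1/2}Q^{1/2}M\|^2\le C,
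\]
and that $\|M-Q^{1/2}A^{(\tau-1)/2}M\|\le C\sqrt\tau$. If $\tau|k|^2$ is sufficiently small, \eqref{DM} now gives
\[
\|A^{(\tau-1)/2}Q^{1/2}D\|
\ge\frac{|\langle D,Q^{1/2}A^{(\tau-1)/2}M\rangle|}{\|M\|}
\ge\frac{\alpha\beta-C|k|\sqrt\tau}{C/|k|}\ge\frac{\alpha\beta|k|}{2C}.
\]
The square of the left side is $p^{-2}\int\widehat\rho_\tau|\widehat\phi|^2$. Let $|\widehat\phi|^2$ concentrate at $k$. Since $\widehat\rho_\tau$ is continuous, the claim follows for $k\ne0$, and then also for $k=0$. \qed

\bigskip
\noindent\emph{Proof of Proposition \ref{amp}.}

\emph{Step 1: one level.} Suppose that the bits of level $\ell$ are independent and fair. Each is passed to a single cell, so all inputs of the cells of level $\ell-1$ are independent and fair. The same is then true of their outputs, and of the bits of level $\ell-1$.

If one bit of level $\ell$ is conditioned, only one input of one cell becomes biased. Hence, if $b_{t'}(x',z',\ell)$ has instruction $(v,\theta)$ and $\tau=t-t'-1$,
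\begin{equation}\label{cov}
\E[b_t(x,z,\ell-1)\,b_{t'}(x',z',\ell)]=\kappa\,\theta\,\rho_\tau(x-x')\,1\{z=z'+\tau v\}.
\end{equation}
Here $\kappa=\E|Y|/(2n)$, where $Y$ is a sum of $n=3s^m$ independent fair bits. Since $\E|Y|\ge(\E Y^2)^{3/2}(\E Y^4)^{-1/2}\ge\sqrt{n/3}$, we have $\kappa\ge s^{-m/2}/6$.

\emph{Step 2: the velocities.} Identify $E_i$ with $\Z^m$ and put $\lambda=10s$. Let $I_0=\{0\}$, and for $1\le j\le J$ let $I_j=[-2\lambda^j,-\lambda^j)\cap\Z$. Define
\[
U_j=\{(z,t):t\in I_j,\ |z|_\infty\le s|t|\},\qquad 0\le j\le J .
\]
At level $j\ge1$ we use only bits with $(z,t)\in U_j$ and $|x|_\infty\le4R$. To such a bit we assign a velocity in $\cV_i$ that is nearest to $z/t$.

Take $(z,t)\in U_{j-1}$, $t'\in I_j$ and $v\in\cV_i$. Put $\tau=t-t'-1$ and $z'=z-\tau v$. Then $1\le\tau\le2\lambda^j$ and $(z',t')\in U_j$. Moreover,
\[
|z'-t'v|_\infty\le s(2|t|+1)\le5s\lambda^{j-1}<|t'|/2,
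\]
so the velocity assigned at $(z',t')$ is $v$. Thus, for each $(z,t)\in U_{j-1}$ and $t'\in I_j$, exactly $s^m$ points $(z',t')\in U_j$ satisfy the last condition in \eqref{cov}.

\emph{Step 3: the product of the covariance matrices.} Let $C_j$ be the matrix \eqref{cov} between the chosen bits of levels $j-1$ and $j$. At level $0$ the only chosen bit is $b_0(0,0,0)$. The matrix $C_j$ is linear in the values $\theta$ at level $j$, and for the moment we allow these to be complex. Choose $k_j\in\R^3$ with $|k_j|^2=c_0/(2\lambda^j)$ for $j\le J$, put $k_{J+1}=0$, and at level $j$ take
\[
\theta=\tfrac12e^{i(k_j-k_{j+1})\cdot x}.
\]

We compute the sum of the entries of the row vector $C_1\cdots C_J$. Because $\rho_\tau$ is supported in $\{|x|_\infty\le2\tau\}$, the restriction $|x|_\infty\le4R$ does not affect this sum, and we ignore it. By Step 2, $C_j$ maps a vector $f(t')e^{ik_{j+1}\cdot x'}$ to
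\[
\frac{\kappa s^m}2\sum_{t'\in I_j}\widehat\rho_{t-t'-1}(k_j)f(t')\;e^{ik_j\cdot x}.
\]
By Proposition \ref{cell}, each $\widehat\rho$ in this sum is at least $c_0^2/(2\lambda^j)$, and there are $\lambda^j$ terms. Starting from the constant vector $1$, we find that the sum of the entries is at least $(c_0^2s^{m/2}/24)^J$.

Split $\theta$ into real and imaginary parts at each level. For one of the resulting $2^J$ real programs, the sum has modulus at least $(c_0^2s^{m/2}/48)^J$. By the choice of $s$, this is at least $R^{m/2-1}$.

At level $J$ there are at most $729R^4$ pairs $(x,t)$. Choose a pair $(x_*,t_*)$ whose contribution has largest modulus, and stop using the other bits of level $J$. At most $N=(5sR)^m$ bits remain at that level, and we denote them by $b^z$. For large $J$,
\begin{equation}\label{first}
N^{-1/2}\Big|\sum_z(C_1\cdots C_J)_z\Big|\ge\frac{R^{-5}}{729(5s)^{m/2}}\ge R^{-6}.
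\end{equation}

\emph{Step 4: the true covariances.} The product in \eqref{first} ignores correlations that pass through products of several bits at intermediate levels. We control these by analyticity.

Let $H_j$ be the $L^2$ space of the chosen bits of level $j$ under the uniform measure. Let $\cK_j:H_{j-1}\to H_j$ be conditional expectation given the bits of level $j$. By Step 1 it is a contraction that preserves means, and $C_j$ is its block between linear functions. Let $T_\delta$ multiply each product of $n$ distinct bits by $\delta^n$. It is a contraction for all complex $|\delta|\le1$.

For $\delta\in[0,1]$, multiplying every $\theta$ by $\delta$ replaces $\cK_j$ by $T_\delta\cK_j$. For the modified program let $c_z(\delta)=\E[b_0(0,0,0)b^z]$. Then
\[
f(\delta):=N^{-1/2}\sum_zc_z(\delta)
=\Big\langle T_\delta\cK_J\cdots T_\delta\cK_1\,b_0(0,0,0),\ N^{-1/2}\sum_zb^z\Big\rangle
\]
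is a polynomial bounded by $1$ on the unit disc. Every $T_\delta$ here acts on a function of mean zero. So $f(\delta)=\delta^Jf_1(\delta)$ for a polynomial $f_1$, and $|f_1(0)|$ is the left side of \eqref{first}. By the maximum principle, $|f_1|\le1$ on the disc.

In the unit disc slit along $[1/2,1]$, the harmonic measure of the slit seen from $0$ is $\frac2\pi\arcsin\frac13>\frac15$. The two-constants theorem \cite{Ra} gives $\max_{[1/2,1]}|f_1|\ge|f_1(0)|^5\ge R^{-30}$. Hence $|f(\delta)|\ge2^{-J}R^{-30}\ge R^{-31}$ for some $\delta\in[1/2,1]$. Fix this $\delta$. Then
\[
\sum_z|c_z|\ge\sqrt N\,R^{-31},\qquad\sum_zc_z^2\le1,
\]
the second inequality being Bessel's.

Let $\Lambda=\{z:|c_z|\ge R^{-31}/(2\sqrt N)\}$. These terms contribute at least $\sqrt N R^{-31}/2$ to the first sum. By the Cauchy--Schwarz inequality, $|\Lambda|\ge NR^{-62}/4\ge R^{m-62}$. For large $J$ we also have $|c_z|\ge R^{-m/2-32}$ on $\Lambda$. Finally, stop using the bits $b^z$ with $z\notin\Lambda$. This does not change the other covariances. \qed

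\bigskip
\noindent\emph{Proof of Proposition \ref{tree}.}

Call the program of Proposition \ref{amp}, or any translate of it, an \emph{amplifier}. Its \emph{sources} are the bits indexed by $\Lambda$, and its \emph{target} is the corresponding translate of $b_0(0,0,0)$.

\emph{Step 1: the output of one amplifier.} Put $\eta=R^{-m/2-32}$. Select $q$ sources, where $q\eta^2\le1$. Suppose that they are independent and have means at least $\eta/2$. Stop using the other sources.

Multiplying the value $\theta$ of a source by a number in $[-1,1]$ has the same effect as multiplying its mean by that number. We may therefore adjust the program so that the selected sources act as independent bits $b^z$ with means $\frac\eta2\operatorname{sgn}c_z$, where $c_z$ is the covariance in Proposition \ref{amp}(ii). Their density with respect to fair bits is
\[
\prod_z\Big(1+\frac\eta2\operatorname{sgn}(c_z)\,b^z\Big).
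\]
With $w=q\eta^2/4$, the terms of degree at least two in this product have $L^2$ norm at most $(e^w-1-w)^{1/2}\le w$. The conditional mean of the target is bounded by $1$, has mean zero under fair bits, and has linear coefficients $c_z$. So the mean of the target is at least
\begin{equation}\label{gain}
\frac\eta2\sum_z|c_z|-w\ge\frac{q\eta^2}4 .
\end{equation}

\emph{Step 2: placing the amplifiers.} Fix $J_1$ large and put $J_n=8^{n-1}J_1$. Generation $n$ will consist of translates of the amplifier with $J=J_n$ and $i\equiv n\pmod 3$. Denote its parameters by $R_n,\Lambda_n,\eta_n$, and put $q_n=R_n^{3064}$. Since $m=3200$,
\[
R_n=R_{n-1}^8,\qquad \eta_n=R_n^{-1632},\qquad|\Lambda_n|\ge R_n^{3138}.
\]
We have $q_n\eta_n^2=R_n^{-200}\le1$ and $\prod_{j\le n-2}q_j\le R_n^{3064/56}\le R_n^{55}$. Hence
\begin{equation}\label{numbers}
q_n\prod_{j\le n-2}q_j\le|\Lambda_n|\quad(n\ge1),\qquad\quad
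\frac{q_n\eta_n^2}4\ge\frac{\eta_{n-1}}2\quad(n\ge2).
\end{equation}

We construct sets $\cP_n\subset\Z^{3m}$, starting from $\cP_0=\{0\}$, with two properties. First, $\cP_n$ consists of $q_n$ children of each $z\in\cP_{n-1}$, chosen in $z+\Lambda_n$. Second, distinct points of $\cP_n$ lie in distinct cosets of $E_{n+1}$.

Suppose that $\cP_{n-1}$ is given, and divide it into classes according to the $E_{n-1}$-component. Siblings in $\cP_{n-1}$ differ in this component, so each class has at most $\prod_{j\le n-2}q_j$ members. By \eqref{numbers}, we can choose the children of the members of a class one at a time so that their $E_n$-components are all different. Children of different classes have different $E_{n-1}$-components. So any two points of $\cP_n$ differ in the $E_{n-1}$-component or in the $E_n$-component, as required.

Fix a number $L$ of generations. The target of generation $1$ is $b_0(0,0,0)$. For $n\le L$ and each $z\in\cP_{n-1}$, place an amplifier of generation $n$ with its target at $z$, and select the sources at the children of $z$. Translate in $x$, $\ell$ and $t$ so that the targets of generation $n$ are the selected sources of generation $n-1$. This is possible because those sources all have the same $x$, $\ell$ and $t$.

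Different generations use bits of different levels, and different amplifiers of generation $n$ lie in different cosets of $E_n$. So their instructions do not conflict. The selected sources of generation $L$ have a common time $-T$, which tends to $-\infty$ as $L\to\infty$. All other used bits have times in $(-T,0)$.

\emph{Step 3: independence.} Consider the levels of cells belonging to generation $n$. A cell with velocity in $\cV_n$ stays in one coset of $E_n$. A cell with any other velocity receives only fair inputs, so its outputs are independent fair bits, independent of the other cells and of the sources. Consequently, given the sources of generation $n$, its targets are independent, and the law of each depends only on its own selected sources. These sets of sources are disjoint. Thus the targets are independent whenever the selected sources are.

Start the network at time $-T$ with all bits equal to $1$. The selected sources of generation $L$ are then independent with mean $1$. Apply Step 1 successively to the generations $n=L,L-1,\dots,1$. By \eqref{gain} and \eqref{numbers}, at each stage the selected sources are independent with means at least $\eta_n/2$. At the last stage we obtain
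\[
\E\,b_0(0,0,0)\ge\frac{q_1\eta_1^2}4=:c_*,
\]
and this constant does not depend on $L$. \qed

\end{document}
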